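\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\width}{width}

\title{Parallel Segments and the Diameter of the\\ Compatible Matching Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two non-crossing perfect matchings of $n$ points in the plane are compatible
if their union is non-crossing. It is known that $O(\log n)$ compatible steps
lead from any such matching to any other, and that $\Omega(\log n/\log\log n)$
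steps are sometimes needed. We close this gap: $\Omega(\log n)$ steps are
needed, both for an explicit point set and for random points in a square.
The same holds for spanning trees. The method also gives tight
$\Omega(n\log n)$ bounds for empty-triangle rotations of spanning trees and
for flips and rotations in convex subdivisions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Basic notation and preliminary results.}
Let $P$ be a set of $n\ge 3$ points in the plane in \emph{general position}:
no three of them are collinear. All graphs have vertex set $P$ and are drawn
with straight edges. By a \emph{matching} we mean a non-crossing perfect
matching, and by a \emph{tree} a non-crossing spanning tree. A triangle with
corners in $P$ is \emph{empty} if its interior contains no point of~$P$.

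Two non-crossing graphs are \emph{compatible} if their union is non-crossing.
They may share edges. For even $n$, the nodes of the
\emph{compatible matching graph} of $P$ are the matchings, and compatible
matchings are adjacent. The \emph{compatible tree graph} is defined in the same
way. We quote two upper bounds, which hold for every~$P$.
\begin{itemize}
\item[(U1)] The compatible matching graph has diameter at most
$2\lceil\log_2(n/2)\rceil$ (Aichholzer et al.~\cite{compat}).
\item[(U2)] The compatible tree graph has diameter $O(\log n)$
(Aichholzer, Aurenhammer and Hurtado~\cite{aah}).
\end{itemize}
In both cases the best published lower bound is
$\Omega(\log n/\log\log n)$~\cite{razen,bruw}. Our aim is to determine the true
order of growth.

The same question arises for three other operations. A
\emph{rotation} turns a tree into a compatible tree by replacing an edge $pq$ by
an edge $pr$. It is an \emph{empty-triangle rotation} if the interior of the
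triangle $pqr$ is disjoint from the tree; in particular, this triangle is then
empty. A \emph{simultaneous rotation} leads to a compatible tree in which the
new edges correspond bijectively to the removed ones, and corresponding edges
share an endpoint. Finally, a \emph{convex subdivision} for $P$ cuts the plane
into convex faces by $n$ non-crossing segments, rays or lines, one through each
point of $P$. It can be modified by two local operations, \textsc{Flip} and
\textsc{Rotate}, which we recall in Section~\ref{sec:subdiv}. The following
holds for every~$P$.
\begin{itemize}
\item[(U3)] Any two trees are connected by $O(\log n)$ simultaneous rotations,
and also by $O(n\log n)$ empty-triangle rotations
(Nichols, Pilz, T\'oth and Zehmakan~\cite{nptz}).
\item[(U4)] Any two convex subdivisions are connected by $O(n\log n)$
operations (Ackerman et al.~\cite{ackerman}).
\end{itemize}

\paragraph{The main result.}
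All these bounds have the right order. The first two theorems concern
compatible steps.

\begin{theorem}[Compatible matchings and trees]\label{thm:main}
For every $n\ge 3$ there is a set $P_n$ of $n$ points in general position whose
compatible tree graph has diameter at least
\[
\tfrac19\ln(n/36).
\]
If $n$ is even, the same bound holds for its compatible matching graph.
Hence the largest possible diameter of either graph is $\Theta(\log n)$.
\end{theorem}

\begin{theorem}[Random point sets]\label{thm:random}
Let $P$ consist of $n$ independent uniform random points in a square. With
probability at least $1-e^{-n/200}$, the compatible tree graph of $P$ and, for
even $n$, its compatible matching graph have diameter at least
$\frac1{288}\log_2 n-\frac12$.
\end{theorem}

\begin{theorem}[Rotations and subdivisions]\label{thm:local}
On the set $P_n$, the diameter of the space of
\begin{enumerate}
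\item trees under simultaneous rotations is $\Theta(\log n)$;
\item trees under empty-triangle rotations is $\Theta(n\log n)$;
\item convex subdivisions under \textsc{Flip} and \textsc{Rotate} is
$\Theta(n\log n)$.
\end{enumerate}
\end{theorem}

We have not tried to optimize the constants. The table compares the results
with the earlier bounds.

\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & Earlier lower bound & Worst case \\ \hline
Compatible matchings & $\Omega(\log n/\log\log n)$ \cite{razen}
  & $\Theta(\log n)$\\ \hline
Compatible trees & $\Omega(\log n/\log\log n)$ \cite{bruw}
  & $\Theta(\log n)$\\ \hline
Simultaneous rotations & $\Omega(\log n/\log\log n)$ \cite{bruw,nptz}
  & $\Theta(\log n)$\\ \hline
Empty-triangle rotations & $\Omega(n)$ \cite{nptz} & $\Theta(n\log n)$\\ \hline
Convex subdivisions & $\Omega(n)$ \cite{ackerman} & $\Theta(n\log n)$\\ \hline
\end{tabular}
\end{center}

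A related phenomenon is the rigidity of parallel segments. Asinowski, Miltzow and
Rote~\cite{amr} proved that a red--blue matching is the only one on its point
set exactly if its segments are quasi-parallel. One of their proofs prolongs
the segments to a linearly ordered family of \emph{ropes}. A second matching
would have to run across these ropes and form a \emph{fishnet} with them, which
turns out to be impossible.

Without colors, parallel segments can be turned. We show that on a suitable
point set they can only be turned slowly. We take a lattice, so that every
segment prolongs to a family of parallel ropes carrying all the points. If the
slopes of two families differ by a large factor, then their fishnet has small
meshes. An empty triangle, on the other hand, forces large meshes. It follows
that a compatible step changes the slope at an average point by only a constant
factor, whereas the slope has to change by a factor of about $n^2$ in total.
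The terms ``rope'' and ``fishnet'' are borrowed from~\cite{amr}, but the proofs of
Theorems~\ref{thm:main}--\ref{thm:local} do not depend on any theorem of that
paper.

\paragraph{Related work.}
Houle, Hurtado, Noy and Rivera-Campo~\cite{houle} proved that the compatible
matching graph is connected and has diameter at most $n-2$. This was improved
to (U1) in~\cite{compat}. For trees, Aichholzer, Aurenhammer, Huemer and
Krasser~\cite{aahk} sharpened (U2) to $O(\log k)$ for sets with $k$ convex
layers. They conjectured that the diameter is always $o(\log n)$.
Theorem~\ref{thm:main} disproves this conjecture.

The closest earlier results are the lower bounds of Buchin, Razen, Uno and
Wagner~\cite{bruw} for trees and of Razen~\cite{razen} for matchings. The idea
of forcing a passage from nearly horizontal to nearly vertical edges is already
present there. The lower bound $\Omega(\log n)$ in~\cite{aah} applies to one
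particular process, which always moves to the shortest compatible tree. It does
not bound the diameter.

For red--blue matchings the situation is different. Their compatible matching
graph is connected~\cite{abls}, and its diameter is $\Theta(n)$ in the worst
case~\cite{abhpv}.

Ackerman et al.~\cite{ackerman} proved an $\Omega(n\log n)$ lower bound for
subdivisions in which all segments have to stay axis-parallel. They add up
contributions from boxes of $\log n$ different shapes. Such sums over scales are
also familiar from discrepancy theory~\cite{matousek} and from Wilber's bound
for search trees~\cite{wilber}, and we use one in Section~\ref{sec:random}.
The lattice of Section~\ref{sec:ropes} is a classical object from the geometry
of numbers; see~\cite{matousek} for the use of such lattices in discrepancy
theory. The structure of empty lattice triangles is classical as well, and it
underlies the study of flips in lattice triangulations~\cite{cmss}.

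\paragraph{Outline.}
Section~\ref{sec:ropes} introduces the lattice and the set $P_n$.
Section~\ref{sec:compatible} bounds the effect of a compatible step on $P_n$,
and Section~\ref{sec:random} does the same for random points.
Section~\ref{sec:local} treats empty-triangle rotations and convex subdivisions.
The three theorems are put together in Section~\ref{sec:summary}.
In Section~\ref{sec:misc} we show that even two matchings of exactly parallel
segments can be far apart. Section~\ref{sec:open} lists some open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ropes and Fishnets}\label{sec:ropes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varphi=(1+\sqrt5)/2$, and consider the lattice
\[
\Lambda=\{\,(a+b\varphi,\ a-b/\varphi) : a,b\in\mathbb Z\,\}.
\]
Its fundamental parallelogram has area $\varphi+1/\varphi=\sqrt5$. The product
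of the two coordinates of a lattice vector is the integer $a^2+ab-b^2$. Since
$\varphi$ is irrational, neither coordinate vanishes unless $a=b=0$. Therefore
\begin{equation}\label{eq:norm}
|xy|\ge 1\qquad\text{for every nonzero }(x,y)\in\Lambda .
\end{equation}

A nonzero vector $u\in\Lambda$ is \emph{primitive} if $u/m\notin\Lambda$ for all
integers $m\ge2$. For such a vector, the map $z\mapsto\det(u,z)$ sends $\Lambda$
onto $\sqrt5\,\mathbb Z$. Thus $\Lambda$ lies on the equally spaced lines
$\det(u,z)\in\sqrt5\,\mathbb Z$, which we call the \emph{ropes} of~$u$. The
ropes of two non-parallel primitive vectors $u$ and $v$ form a \emph{fishnet}.
Its meshes are parallelograms of area $5/|\det(u,v)|$.

\begin{definition}
The \emph{tilt} of a nonzero vector $u=(x,y)\in\Lambda$ is $t(u)=\ln|y/x|$.
\end{definition}

Parallel vectors have the same tilt, and \eqref{eq:norm} gives
\begin{equation}\label{eq:tilt}
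-2\ln|x|\ \le\ t(u)\ \le\ 2\ln|y| .
\end{equation}
The next lemma says that ropes of very different tilts form a fine fishnet.

\begin{lemma}\label{lem:tilt}
For nonzero $u,v\in\Lambda$ we have $|t(u)-t(v)|\le|\det(u,v)|$.
\end{lemma}

\begin{proof}
Write $u=(x,y)$ and $v=(x',y')$, and put $A=|x'y|$ and $B=|xy'|$. Then
$\delta:=t(u)-t(v)=\ln(A/B)$, and $AB\ge1$ by~\eqref{eq:norm}. Hence
\[
|\det(u,v)|\ \ge\ |A-B|\ =\ 2\sqrt{AB}\,\sinh\frac{|\delta|}2\ \ge\ |\delta| .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pick}
Consider a non-degenerate triangle with corners in $\Lambda$ and no lattice
point in its interior. The tilts of any two of its sides differ by at most
$2\sqrt5$.
\end{lemma}

\begin{proof}
Write the side vectors as $au$, $bv$, $cw$, with $u,v,w$ primitive and integers
$a\ge b\ge c\ge1$. There are $a+b+c$ lattice points on the boundary. By Pick's
formula, twice the area of the triangle is
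\[
\sqrt5\,(a+b+c-2)\ =\ ab\,|\det(u,v)|\ =\ ac\,|\det(u,w)| .
\]
Since $2ac-(2a+c-2)=(2a-1)(c-1)+1>0$, we have
\[
a+b+c-2\ \le\ 2a+c-2\ <\ 2ac\ \le\ 2ab .
\]
So $|\det(u,v)|$ and $|\det(u,w)|$ are smaller than $2\sqrt5$. They are positive
integer multiples of $\sqrt5$, and hence both equal $\sqrt5$. By
Lemma~\ref{lem:tilt}, both $t(v)$ and $t(w)$ are within $\sqrt5$ of $t(u)$.
\end{proof}

Lattice points are not in general position, so we have to move them a little.
An \emph{$\varepsilon$-perturbation} of a finite set $Q\subset\Lambda$ is a set
$P$ in general position that is obtained by moving every point of $Q$ by less
than~$\varepsilon$. We write $\hat p\in Q$ for the original position of
$p\in P$. Tilts are always measured in the original position: the tilt of the
segment $pq$ is $t(pq)=t(\hat q-\hat p)$.

\begin{lemma}\label{lem:empty}
Let $Q$ be the set of lattice points in a bounded convex set. If $\varepsilon$
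is small enough, then in every $\varepsilon$-perturbation of $Q$ the tilts of any
two sides of an empty triangle differ by at most $2\sqrt5$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so small that every non-collinear triple of $Q$ keeps its
orientation. Let $pqr$ be an empty triangle. If $\hat p,\hat q,\hat r$ are
collinear, then the three tilts are equal. Otherwise, suppose that the triangle
$\hat p\hat q\hat r$ has a lattice point in its interior. By convexity this is a
point $\hat s$ of~$Q$. The three triples that it forms with two of the corners
keep their orientations, so $s$ lies inside $pqr$, a contradiction. Thus
Lemma~\ref{lem:pick} applies.
\end{proof}

We now choose the lattice points. The square
$[0,3\sqrt n]\times[-\sqrt n,2\sqrt n]$ contains all points of $\Lambda$ with
$0\le a,b<\sqrt n$, and there are at least $n$ of these. By~\eqref{eq:norm},
different lattice points have different $x$-coordinates. We can therefore push
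the right side of the square to the left until exactly $n$ lattice points
remain. Let $R$ be the resulting closed rectangle, let $W$ and $H$ be its width
and height, and let $Q_n=\Lambda\cap R$. Again by~\eqref{eq:norm}, the
$x$-coordinates of any two points of $Q_n$ differ by at least $1/H$. Hence
\begin{equation}\label{eq:box}
W\le H=3\sqrt n\qquad\text{and}\qquad WH\ge n-1 .
\end{equation}

The last lemma of this section is needed only for convex subdivisions. For a
compact set $K$ and a primitive vector $u$, put
\[
\width_u(K)=\frac1{\sqrt5}\,\max_{z,z'\in K}\det(u,z-z').
\]
This is the width of $K$ across the ropes of $u$, with the distance of two
consecutive ropes as the unit. We use the planar flatness theorem of
Hurkens~\cite{hurkens}: \emph{if a convex body $K$ has no lattice point in its
interior, then $\width_u(K)\le1+2/\sqrt3$ for some primitive vector~$u$.}
The conclusion also holds when $K$ is a segment or a point, because $K$ then
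lies on a side of a thin triangle without interior lattice points.

\begin{lemma}\label{lem:flat}
If $\varepsilon$ is small enough, then every $\varepsilon$-perturbation $P$ of
$Q_n$ has the following property. For every nonempty compact convex set
$K\subseteq R$ with no point of $P$ in its interior, there is a primitive vector
$u$ with $\width_u(K)\le3$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $K_1,K_2,\dots$ for a sequence of
perturbations with $\varepsilon\to0$. After passing to a subsequence, the sets
$K_i$ converge in the Hausdorff metric to a compact convex set $K\subseteq R$.
A lattice point in the interior of $K$ would belong to $Q_n$, and for large $i$
its perturbed copy would lie in the interior of $K_i$. So there is no such
point, and $\width_u(K)\le1+2/\sqrt3<3$ for some primitive~$u$. But then
$\width_u(K_i)<3$ for large $i$, a contradiction.
\end{proof}

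\begin{definition}
The set $P_n$ is an $\varepsilon$-perturbation of $Q_n$, where $\varepsilon$ is
so small that Lemmas~\ref{lem:empty} and~\ref{lem:flat} apply and that the
strict orders of the points by $x$-coordinate and by $y$-coordinate are
preserved.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compatible Matchings and Trees}\label{sec:compatible}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Matchings and trees can be treated together. A \emph{cover} is a non-crossing
graph without isolated vertices. A \emph{transformation of length $k$} is a
sequence of covers $G_0,G_1,\dots,G_k$ in which consecutive members are
compatible.

\begin{definition}\label{def:potential}
Let $\tau$ be a real function on the ordered pairs of distinct points of~$P$.
The \emph{potential} of a cover $G$ is
\[
\Phi(G)=\sum_{p\in P}\ \max_{q\,:\,pq\in G}\tau(p,q).
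\]
The \emph{jump} of a triangle $pqr$ at its corner $p$ is
$|\tau(p,q)-\tau(p,r)|$. For a triangulation $T$ of $P$, we denote by $\var(T)$
the sum of the jumps at all corners of all its triangles.
\end{definition}

\begin{lemma}\label{lem:step}
If the covers $G$ and $G'$ are compatible, then $|\Phi(G)-\Phi(G')|\le\var(T)$
for some triangulation $T$ of~$P$.
\end{lemma}

\begin{proof}
Extend the non-crossing graph $G\cup G'$ to a triangulation~$T$. Fix a point
$p$, and let $pq\in G$ and $pq'\in G'$ be edges at which the two maxima for $p$
are attained. We can turn around $p$ from $pq$ to $pq'$ through triangles of
$T$, using each of them at most once. Hence $|\tau(p,q)-\tau(p,q')|$ is at most
the sum of the jumps at~$p$. Summing over $p$ gives the claim.
\end{proof}

Next we describe the two ends of the transformation. Suppose that no two points
of $P$ share a coordinate. Let $\Pi_y$ be the path that visits the points in the
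order of their $y$-coordinates, and define $\Pi_x$ in the same way. Both paths
are monotone, and so they are trees. If $n$ is even, each of them contains a
matching, formed by every other edge. In our point sets, most edges of $\Pi_y$
are nearly horizontal and most edges of $\Pi_x$ are nearly vertical.

For the rest of this section, $P=P_n$ and $\tau(p,q)=t(pq)$.

\begin{lemma}\label{lem:ends}
Let $\lambda=\ln(n/36)$.
\begin{enumerate}
\item Every cover $G\subseteq\Pi_y$ has $\Phi(G)\le-n\lambda$, and every cover
$G\subseteq\Pi_x$ has $\Phi(G)\ge n\lambda$.
\item The tilts of the edges of $\Pi_y$ add up to at most $-(n-1)\lambda$, and
those of $\Pi_x$ add up to at least $(n-1)\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the height of an edge we mean its vertical extent before the perturbation.
Consider any list of $m$ edges whose average height is at most $6/\sqrt n$.
By~\eqref{eq:tilt} and the concavity of the logarithm, their tilts add up to at
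most $2m\ln(6/\sqrt n)=-m\lambda$.

The heights of the edges of $\Pi_y$ add up to at most $H=3\sqrt n$. For the
first claim, list for each point an edge of $G$ that attains its maximum. This
list has $n$ entries, and no edge occurs more than twice. For the second claim,
list each of the $n-1\ge n/2$ edges once. In both cases the average height is at
most $6/\sqrt n$.

For $\Pi_x$ we argue in the same way, with horizontal extents, the bound
$W\le3\sqrt n$, and the left inequality of~\eqref{eq:tilt}.
\end{proof}

\begin{corollary}\label{cor:lattice}
On $P_n$, every transformation from a cover contained in $\Pi_y$ to a cover
contained in $\Pi_x$ has length at least $\frac19\ln(n/36)$.
\end{corollary}

\begin{proof}
A triangulation $T$ has fewer than $2n$ triangles, and they are all empty. The
three jumps of a triangle add up to twice the difference between the largest and
the smallest tilt of its sides. By Lemma~\ref{lem:empty},
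\begin{equation}\label{eq:var}
\var(T)\ \le\ 2n\cdot4\sqrt5\ <\ 18n .
\end{equation}
By Lemma~\ref{lem:step}, each step changes the potential by less than $18n$.
By Lemma~\ref{lem:ends}, the potential has to grow by at least $2n\ln(n/36)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random Point Sets}\label{sec:random}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Random points have no separation property like~\eqref{eq:norm}. We therefore let
every point measure tilt in its own way, ignoring the scales at which it has a
close neighbor.

In this section, $P$ is a set of $n$ points in general position in the unit
square, no two of which share a coordinate. Let $L=\lfloor\log_2n\rfloor$, and
for $j=0,1,\dots,L$ put
\[
w_j=\frac{2^{-j}}8,\qquad h_j=\frac{2^j}n,\qquad
B_j=[-w_j,w_j]\times[-h_j,h_j].
\]

\begin{definition}
A point $p\in P$ is \emph{$j$-isolated} if the box $p+B_j$ contains no other
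point of~$P$. We denote by $I(P)$ the number of pairs $(p,j)$ for which $p$ is
$j$-isolated. A vector $(x,y)$ is \emph{$j$-steep} if $|y|/h_j>|x|/w_j$, and
\emph{$j$-flat} otherwise.
\end{definition}

We apply Definition~\ref{def:potential} to the function
\[
\tau(p,q)=\#\{\,j : p\text{ is $j$-isolated and $q-p$ is $j$-steep}\,\}.
\]
If $p$ is $j$-isolated and $q-p=(x,y)$, then the larger of $|x|/w_j$ and
$|y|/h_j$ exceeds~$1$. So in this case,
\begin{equation}\label{eq:leave}
|y|>h_j\ \text{ if $q-p$ is $j$-steep},\qquad
|x|>w_j\ \text{ if $q-p$ is $j$-flat}.
\end{equation}
The following lemma takes the place of Lemma~\ref{lem:tilt}.

\begin{lemma}\label{lem:jump}
The jump at any corner of a triangle $pqr$ is at most $1+22n\cdot\area(pqr)$.
\end{lemma}

\begin{proof}
We may assume that $m=\tau(p,q)-\tau(p,r)\ge2$. Write $q-p=(x,y)$ and
$r-p=(x',y')$. There are at least $m$ indices at which $p$ is isolated, $q-p$ is
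steep, and $r-p$ is flat. Let $i$ be the smallest and $j$ the largest of them,
so that $j-i\ge m-1\ge1$. By~\eqref{eq:leave},
\[
|x'y|\ >\ w_ih_j\ =\ \frac{2^{j-i}}{8n}\ \ge\ \frac m{8n}.
\]
Since $(x,y)$ is $j$-steep and $(x',y')$ is $i$-flat, we also have
\[
|xy'|\ \le\ \frac{w_j}{h_j}\,|y|\cdot\frac{h_i}{w_i}\,|x'|
\ =\ 4^{i-j}\,|x'y|\ \le\ \tfrac14|x'y| .
\]
Thus $\area(pqr)=\frac12|xy'-x'y|\ge\frac38|x'y|>\frac{3m}{64n}$, and the claim
follows from $64/3<22$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Every transformation from a cover contained in $\Pi_y$ to a cover contained in
$\Pi_x$ has length at least $I(P)/(72n)-\frac12$.
\end{lemma}

\begin{proof}
A triangulation $T$ has fewer than $2n$ triangles, of total area at most~$1$.
Lemma~\ref{lem:jump} gives $\var(T)\le 3\,(2n+22n)=72n$. By
Lemma~\ref{lem:step}, this bounds the change of the potential in one step.

Let $G\subseteq\Pi_y$ be a cover, and fix at each point an edge that attains
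its maximum. Then $\Phi(G)$ counts the pairs $(p,j)$ for which $p$ is
$j$-isolated and the edge fixed at $p$ is $j$-steep. By~\eqref{eq:leave}, such
an edge has vertical extent greater than $h_j$. The path $\Pi_y$ has at most
$1/h_j$ edges of this kind, and each of them serves at most two points. Hence
\[
\Phi(G)\ \le\ \sum_{j=0}^L\frac2{h_j}\ \le\ 4n .
\]
Similarly, for a cover $G'\subseteq\Pi_x$, the difference $I(P)-\Phi(G')$ counts
the pairs $(p,j)$ for which $p$ is $j$-isolated and the edge fixed at $p$ is
$j$-flat. Such an edge has horizontal extent greater than $w_j$, and so
\[
I(P)-\Phi(G')\ \le\ \sum_{j=0}^L\frac2{w_j}\ \le\ 32n .
\]
The potential therefore has to grow by at least $I(P)-36n$.
\end{proof}

\begin{lemma}\label{lem:prob}
If $P$ consists of $n$ independent uniform random points in the unit square,
then $I(P)\ge\frac14n\log_2n$ with probability at least $1-e^{-n/200}$.
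\end{lemma}

\begin{proof}
The box $B_j$ has area $1/(2n)$. By the union bound, a given point is
$j$-isolated with probability at least $1/2$. Thus
$\mathbb E\,I(P)\ge n(L+1)/2$.

Fix $j$ and $n-1$ of the points, and suppose that $m$ of them are $j$-isolated
within this smaller set. Now insert the last point~$z$. A point can lose its
isolation only if it lies in $z+B_j$. Each of the four quadrants of this box
contains at most one of the $m$ isolated points. So, wherever $z$ is placed, the
number of $j$-isolated points lies between $m-4$ and $m+1$. Consequently, moving
one point changes $I(P)$ by at most $c=5(L+1)$.

McDiarmid's inequality~\cite{mcdiarmid} states that a function of $n$
independent variables, which changes by at most $c$ when one variable is
changed, falls below its mean by $s$ or more with probability at most
$\exp(-2s^2/(nc^2))$. For $s=n(L+1)/4$ this bound is $e^{-n/200}$. It remains to
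note that $L+1\ge\log_2n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Operations}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the set $P_n$. There, a compatible step changed the potential by
$O(n)$. For the operations of this section, the change is only $O(1)$.

\subsection{Empty-triangle rotations}

\begin{lemma}\label{lem:rotations}
On $P_n$, at least $\frac25(n-1)\ln(n/36)$ empty-triangle rotations are needed
to turn $\Pi_y$ into~$\Pi_x$.
\end{lemma}

\begin{proof}
Consider the sum of the tilts of all edges of the current tree. An
empty-triangle rotation exchanges one side of an empty triangle for another. By
Lemma~\ref{lem:empty}, it changes the sum by at most $2\sqrt5<5$. By
Lemma~\ref{lem:ends}, the sum has to grow by at least $2(n-1)\ln(n/36)$.
\end{proof}

\subsection{Convex subdivisions}\label{sec:subdiv}

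We follow~\cite{ackerman}, and in this subsection the word ``segment'' includes
rays and lines. A convex subdivision for $P$ has one segment through each point
of~$P$. Each segment contains only its own point, no two segments cross, no
three have a common point, and all faces are convex. The two operations are as
follows.
\begin{itemize}
\item \textsc{Flip} takes a segment that contains no endpoint of another
segment, and replaces it by a segment of any other direction through the same
point of~$P$.
\item \textsc{Rotate} takes a point $c$ where a segment $s_2$ ends on a segment
$s_1$, such that one of the two pieces of $s_1\setminus\{c\}$ contains neither a
point of $P$ nor an endpoint of another segment. It erases this piece and
prolongs $s_2$ beyond $c$, up to the next segment or to infinity.
\end{itemize}
Each operation erases the common boundary of two faces and cuts their union in a
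new way. We use only this property: \emph{two faces are replaced by two faces,
and all other faces stay the same.}

Let $\mathcal S$ be a convex subdivision for $P_n$. For every closed face $F$
such that $F\cap R$ has positive area, Lemma~\ref{lem:flat} provides a primitive
vector $u_F$ with $\width_{u_F}(F\cap R)\le3$. We make this choice depend only on
the set $F$, and not on the subdivision in which it occurs. Define
\[
\Psi(\mathcal S)=\sum_F\area(F\cap R)\cdot t(u_F),
\]
where the sum runs over these faces.

\begin{lemma}\label{lem:operation}
One operation changes $\Psi$ by at most $180$.
\end{lemma}

\begin{proof}
The two old faces and the two new faces cover the same region. Hence the change
is a sum of at most four terms
\[
\area(F\cap F'\cap R)\cdot\bigl(t(u_{F'})-t(u_F)\bigr),
\]
where $F$ is an old face and $F'$ is a new one. If $u_F$ and $u_{F'}$ are
parallel, the term is zero. Otherwise their ropes form a fishnet, and
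$F\cap F'\cap R$ lies in a translate of a block of $3\times3$ meshes. Its area
is then at most $45/|\det(u_F,u_{F'})|$. By Lemma~\ref{lem:tilt}, the term has
absolute value at most~$45$.
\end{proof}

\begin{lemma}\label{lem:subdivisions}
Let $n\ge46$, and let $\mathcal S_h$ and $\mathcal S_v$ be the subdivisions
formed by the horizontal and by the vertical lines through the points of $P_n$.
At least $\frac1{90}(n-1)\ln\frac{n-1}{45}$ operations are needed to turn
$\mathcal S_h$ into $\mathcal S_v$.
\end{lemma}

\begin{proof}
Let $F$ be a face that contributes to $\Psi(\mathcal S_h)$, and write
$u_F=(x,y)$. The set $F\cap R$ contains a horizontal segment of length $W$, so
$W|y|\le3\sqrt5$. By~\eqref{eq:tilt}, $t(u_F)\le-\ln(W^2/45)$. In the same way,
a face of $\mathcal S_v$ satisfies $H|x|\le3\sqrt5$ and
$t(u_F)\ge\ln(H^2/45)$. With~\eqref{eq:box} we obtain
\[
\Psi(\mathcal S_v)-\Psi(\mathcal S_h)\ \ge\ 2\,WH\,\ln\frac{WH}{45}
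\ \ge\ 2(n-1)\ln\frac{n-1}{45}.
\]
Now apply Lemma~\ref{lem:operation}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary of the Proofs of Theorems~\ref{thm:main},
\ref{thm:random} and~\ref{thm:local}}\label{sec:summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A path in the compatible tree graph or in the compatible matching graph is a
transformation in the sense of Section~\ref{sec:compatible}. For trees we take
$\Pi_y$ and $\Pi_x$ as its ends, and for matchings we take the matchings
contained in these two paths. Corollary~\ref{cor:lattice} then gives the lower
bound of Theorem~\ref{thm:main}. The upper bounds are (U1) and~(U2).

For Theorem~\ref{thm:random} we may assume that the square is the unit square.
Almost surely, the points are in general position and no two of them share a
coordinate. The bound follows from Lemmas~\ref{lem:isolated}
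and~\ref{lem:prob}, applied to the same pairs of trees and matchings.

A simultaneous rotation is a compatible step, so the lower bound in part~1 of
Theorem~\ref{thm:local} follows from Theorem~\ref{thm:main}. The lower bounds in
parts~2 and~3 are Lemmas~\ref{lem:rotations} and~\ref{lem:subdivisions}. The
upper bounds are (U3) and~(U4).\hfill\qedsymbol

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Miscellaneous}\label{sec:misc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two parallel matchings}

Call a matching \emph{parallel} if all its segments are parallel. If we orient
these segments consistently and color their tails red and their heads blue, then
the matching is the only red--blue matching of its point
set~\cite[Theorem~2]{amr}. Two such matchings can already be at the maximum
distance, up to a constant factor.

\begin{corollary}
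For infinitely many $n$, there is a set of $n$ points in general position with
two parallel matchings whose distance in the compatible matching graph is at
least $\frac19\ln(n/2)$.
\end{corollary}

\begin{proof}
The linear map $(x,y)\mapsto(\varphi x,-y/\varphi)$ sends $\Lambda$ onto itself,
because it acts on the coefficients as $(a,b)\mapsto(b,a+b)$. Applying its
powers to $(1,1)$, we see that for every $k\ge1$ the vectors
\[
u=\bigl(\varphi^k,(-\varphi)^{-k}\bigr)\qquad\text{and}\qquad
v=\bigl(\varphi^{-k},(-\varphi)^k\bigr)
\]
belong to $\Lambda$. They satisfy~\eqref{eq:norm} with equality, so they are
primitive.

Let $Q$ be the set of lattice points in the convex set
$\{\alpha u+\beta v:0\le\alpha,\beta<2\}$. It has
$n=4|\det(u,v)|/\sqrt5<2\varphi^{2k}$ points, and it splits into quadruples
$\{z,\,z+u,\,z+v,\,z+u+v\}$. Each quadruple spans a parallelogram. Let $M_u$
consist of the sides parallel to $u$, and $M_v$ of the sides parallel to~$v$.
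Since $u$ is primitive, each rope of $u$ contains at most two points of $Q$. So
the segments of $M_u$ lie on different ropes and are disjoint. The same holds
for~$M_v$.

Translate each quadruple by its own small generic vector. This gives general
position, and $M_u$ and $M_v$ remain parallel matchings. Lemma~\ref{lem:empty}
applies, and hence so does~\eqref{eq:var}. Finally, with $\tau(p,q)=t(pq)$,
\[
\Phi(M_v)-\Phi(M_u)\ =\ n\,\bigl(t(v)-t(u)\bigr)\ =\ 4kn\ln\varphi
\ >\ 2n\ln(n/2),
\]
and Lemma~\ref{lem:step} completes the proof.
\end{proof}

\subsection{Other classes of graphs}

Corollary~\ref{cor:lattice} and Lemma~\ref{lem:isolated} allow arbitrary covers
as intermediate graphs. The lower bounds therefore persist if a matching may
pass through trees, polygons or triangulations on its way. They also hold for
compatible spanning paths, and under any stronger notion of compatibility, such
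as the one that forbids shared edges. Moreover, every matching is far from at
least one of our two extreme matchings. So on $P_n$, and with high probability
on random points, the radius of the compatible matching graph is
$\Theta(\log n)$ as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Questions}\label{sec:open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The largest diameter of a compatible matching graph now lies between
$\frac19\ln n-O(1)$ and $2\log_2n$. Is it asymptotic to $c\log n$ for some
constant $c$, and if so, what is~$c$?

The diameter depends only on the order type of the point set, whereas the
quantity $I(P)$ of Lemma~\ref{lem:isolated} depends on the coordinates. Is there
a simple parameter of the order type that determines the diameter up to a
constant factor?

Section~\ref{sec:local} uses the lattice to control every single operation,while Section~\ref{sec:random} controls only the average over a triangulation.
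Do random point sets also require $\Omega(n\log n)$ empty-triangle rotations,
and $\Omega(n\log n)$ operations on convex subdivisions?

\begin{thebibliography}{99}

\bibitem{ackerman}
E.~Ackerman, M.~M. Allen, G.~Barequet, M.~L\"offler, J.~Mermelstein,
D.~L. Souvaine, and Cs.~D. T\'oth.
\newblock The flip diameter of rectangulations and convex subdivisions.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 18(3), article~4, 2016.

\bibitem{aahk}
O.~Aichholzer, F.~Aurenhammer, C.~Huemer, and H.~Krasser.
\newblock Transforming spanning trees and pseudo-triangulations.
\newblock {\em Inform. Process. Lett.}, 97:19--22, 2006.

\bibitem{aah}
O.~Aichholzer, F.~Aurenhammer, and F.~Hurtado.
\newblock Sequences of spanning trees and a fixed tree theorem.
\newblock {\em Comput. Geom.}, 21:3--20, 2002.

\bibitem{abhpv}
O.~Aichholzer, L.~Barba, T.~Hackl, A.~Pilz, and B.~Vogtenhuber.
\newblock Linear transformation distance for bichromatic matchings.
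\newblock {\em Comput. Geom.}, 68:77--88, 2018.

\bibitem{compat}
O.~Aichholzer, S.~Bereg, A.~Dumitrescu, A.~Garc\'{\i}a, C.~Huemer, F.~Hurtado,
M.~Kano, A.~M\'arquez, D.~Rappaport, S.~Smorodinsky, D.~Souvaine, J.~Urrutia,
and D.~R. Wood.
\newblock Compatible geometric matchings.
\newblock {\em Comput. Geom.}, 42:617--626, 2009.

\bibitem{abls}
G.~Aloupis, L.~Barba, S.~Langerman, and D.~L. Souvaine.
\newblock Bichromatic compatible matchings.
\newblock {\em Comput. Geom.}, 48:622--633, 2015.

\bibitem{amr}
A.~Asinowski, T.~Miltzow, and G.~Rote.
\newblock Quasi-parallel segments and characterization of unique bichromatic
matchings.
\newblock \href{http://arxiv.org/abs/1302.4400}{arXiv:1302.4400}, 2013.

\bibitem{bruw}
K.~Buchin, A.~Razen, T.~Uno, and U.~Wagner.
\newblock Transforming spanning trees: a lower bound.
\newblock {\em Comput. Geom.}, 42:724--730, 2009.

\bibitem{cmss}
P.~Caputo, F.~Martinelli, A.~Sinclair, and A.~Stauffer.
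\newblock Random lattice triangulations: structure and algorithms.
\newblock {\em Ann. Appl. Probab.}, 25:1650--1685, 2015.

\bibitem{houle}
M.~E. Houle, F.~Hurtado, M.~Noy, and E.~Rivera-Campo.
\newblock Graphs of triangulations and perfect matchings.
\newblock {\em Graphs Combin.}, 21:325--331, 2005.

\bibitem{hurkens}
C.~A.~J. Hurkens.
\newblock Blowing up convex sets in the plane.
\newblock {\em Linear Algebra Appl.}, 134:121--128, 1990.

\bibitem{matousek}
J.~Matou\v{s}ek.
\newblock {\em Geometric Discrepancy: An Illustrated Guide}.
\newblock Springer, 1999.

\bibitem{mcdiarmid}
C.~McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics, 1989}, pages 148--188. Cambridge
University Press, 1989.

\bibitem{nptz}
T.~L. Nichols, A.~Pilz, Cs.~D. T\'oth, and A.~N. Zehmakan.
\newblock Transition operations over plane trees.
\newblock {\em Discrete Math.}, 343:111929, 2020.
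\newblock Preprint in \href{http://arxiv.org/abs/1810.02839}{arXiv:1810.02839}.

\bibitem{razen}
A.~Razen.
\newblock A lower bound for the transformation of compatible perfect matchings.
\newblock In {\em Proc. 24th European Workshop on Computational Geometry},
pages 115--118, 2008.

\bibitem{wilber}
R.~Wilber.
\newblock Lower bounds for accessing binary search trees with rotations.
\newblock {\em SIAM J. Comput.}, 18:56--67, 1989.

\end{thebibliography}

\end{document}
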